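\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\triangleright}

\begin{document}
\title[Boundarization without involutivity or symmetry]{Boundarization of tetrahedron maps\\ without involutivity or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoneyama showed that an involutive, symmetric and boundarizable tetrahedron map yields a solution to the 3D reflection equation. We show that boundarizability is automatic, and that involutivity, symmetry and even invertibility are unnecessary. It is enough that the map satisfy the tetrahedron equation in both Zamolodchikov's and Yoneyama's index conventions, and neither equation can be omitted. This is a case of a theorem on pairs of maps exchanged by an involution. We also prove that every invertible solution to the tetrahedron equation, set-theoretical or linear, gives a solution to the Isaev--Kulish equation on doubled spaces, with no further assumption. For unitary solutions we obtain a second reflection map and solutions to the equations of types $F_4$ and $H_3$.
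\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In two dimensions, integrability is governed by the Yang--Baxter equation in the bulk and by the reflection equation \cite{Che84,Skl88} at the boundary. Set-theoretical solutions to the second can be produced from suitable solutions to the first by folding a mirror-symmetric configuration \cite{CZ14,KO19}.

The corresponding equations in three dimensions are the tetrahedron equation \cite{Zam80} and the 3D reflection equation of Isaev and Kulish \cite{IK97}. Many solutions to the former are known, but few to the latter. They come from quantized coordinate rings \cite{KO12,KO13}, quantum superalgebras \cite{Yon20} and quantum cluster algebras \cite{IKT23,IK25}; see \cite{Kun22a} for an exposition. Isaev and Kulish also noted solutions that merely permute the bulk spaces, and stated a dressing transformation that enlarges the boundary spaces.

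A general way to pass from a map $\bR$ on $X^3$ to a 3D reflection map $\bJ$ on $X^4$ was found by Yoneyama \cite{Yon21}. He starts from the equation
\begin{equation}\label{yte}
\bR_{245}\bR_{135}\bR_{126}\bR_{346}=\bR_{346}\bR_{126}\bR_{135}\bR_{245}
\end{equation}
and defines the \emph{boundarization} $\bJ$ by restricting either side to the subset $\{x_2=x_3,\ x_5=x_6\}$. His main theorem has three hypotheses: $\bR$ is involutive ($\bR^2=\id$), symmetric ($\bR_{123}=\bR_{321}$) and boundarizable (the subset is preserved). We know of no later weakening of them.

The present paper removes these hypotheses. The results are as follows.
\begin{enumerate}
\item Every solution to \eqref{yte} is boundarizable (Proposition \ref{auto}).
\item If $\bR$ satisfies \eqref{yte} and Zamolodchikov's equation \eqref{te}, then its boundarization solves the 3D reflection equation (Corollary \ref{cor}). The map need not be involutive, symmetric or invertible. This is a case of our main result, Theorem \ref{main}, which treats pairs $(\bR,\bS)$ exchanged by an involution of $X$ and so also covers a map in noncommuting variables.
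\item Every invertible solution to \eqref{te}, whether a map or a linear operator, gives a solution to the original equation of Isaev and Kulish once the bulk spaces are doubled (Theorem \ref{double}). Nothing else is assumed.
\item If $\bR_{123}\bR_{321}=\id$, then $\bJ_{4321}^{-1}$ is also a 3D reflection map, and $\bR$ gives solutions to the $F_4$ and $H_3$ equations (Theorem \ref{fold}).
\end{enumerate}
Counterexamples show that neither equation can be dropped from (2). They also show that the doubling in (3) cannot be avoided within this construction. We do not claim that every invertible $\bR$ has a nontrivial reflection map on $X^4$ itself.

The method of cutting an identity on fifteen spaces in half is Yoneyama's. It builds on \cite{CZ14,KO19} and on Lusztig's folding of transition maps \cite{Lus11}, and the order of the moves in our appendix is the one found in \cite[Appendix A]{Yon21}. The new step is to distinguish $\bR$ from its mirror image $\bS$ and to order all indices accordingly. The calculation then uses only three equations and no inverses. Coupled tetrahedron equations for two operators, which collapse to one equation under a unitarity condition, were studied earlier in \cite{HN97}. Result (4) rests on Tits' theorem on reduced words \cite{Tit81} and on classical embeddings of Coxeter groups \cite{Lus83}.

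Sections \ref{s:not}--\ref{s:re} fix the notation and the equations. The main theorem is proved in Section \ref{s:main}, and results (3) and (4) in Sections \ref{s:double} and \ref{s:fold}. Section \ref{s:ex} contains examples and counterexamples. The calculation behind the key lemma is in Appendix \ref{app}.

\section{Boundarization of tetrahedron pair}

\subsection{Notation}\label{s:not}
Let $X$ be a set. For a map $F$ on $X^m$ and distinct indices $i_1,\dots,i_m$, the map $F_{i_1\cdots i_m}$ feeds the components $i_1,\dots,i_m$ to $F$ in this order and writes the outputs back to the same places. It fixes all other components. The transposition of two components is $P_{ij}$. In a product, the rightmost factor acts first.

In Sections \ref{s:te}, \ref{s:re}, \ref{s:double} and \ref{s:fold} and in Lemma \ref{key}, $X$ may also be a vector space. Maps are then linear, and products of spaces are tensor products.

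\subsection{Tetrahedron equation}\label{s:te}
A \emph{tetrahedron map} is a map $\bR:X^3\to X^3$ satisfying
\begin{equation}\label{te}
\bR_{123}\bR_{145}\bR_{246}\bR_{356}=\bR_{356}\bR_{246}\bR_{145}\bR_{123}.
\end{equation}
In \cite{Yon21} this name refers to solutions to \eqref{yte}. The two equations are equivalent for involutive symmetric maps, but not in general.

\begin{definition}
Two tetrahedron maps $\bR,\bS$ on $X^3$ form a \emph{tetrahedron pair} if
\begin{equation}\label{mix}
\bR_{245}\bR_{135}\bS_{126}\bS_{346}=\bS_{346}\bS_{126}\bR_{135}\bR_{245}.
\end{equation}
The common value of the two sides is the \emph{tetrahedral composite} $\bT$ of the pair.
\end{definition}

Conjugating \eqref{mix} by $P_{23}P_{56}$ gives the same equation with $\bR$ and $\bS$ interchanged. Hence $(\bS,\bR)$ is a tetrahedron pair whenever $(\bR,\bS)$ is. For $\bS=\bR$, equation \eqref{mix} is \eqref{yte}.

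For invertible $\bR$ we put $\overline{\bR}=\bR_{321}^{-1}$. We call $\bR$ \emph{unitary} if $\overline{\bR}=\bR$. An involutive symmetric map is unitary.

\begin{lemma}\label{inv}
Let $\bR$ be invertible. Then \eqref{mix} with $\bS=\overline{\bR}$ is equivalent to \eqref{te}. If these equations hold, $(\bR,\overline{\bR})$ is a tetrahedron pair.
\end{lemma}

\begin{proof}
We have $\bS_{126}=\bR_{621}^{-1}$ and $\bS_{346}=\bR_{643}^{-1}$. Clearing the inverses turns \eqref{mix} into
\[
\bR_{621}\bR_{643}\bR_{245}\bR_{135}=\bR_{135}\bR_{245}\bR_{643}\bR_{621},
\]
which is \eqref{te} on the spaces $(6,2,1,4,3,5)$. Equation \eqref{te} is preserved by $\bR\mapsto\bR^{-1}$. It is also preserved by $\bR\mapsto\bR_{321}$, as the relabelling $1\leftrightarrow6$, $2\leftrightarrow5$ shows. So $\overline{\bR}$ is a tetrahedron map.
\end{proof}

\subsection{3D reflection equation}\label{s:re}
We consider nine spaces. The boundary spaces $1,3,7$ are copies of a space $B$, and the six bulk spaces are copies of $X$.

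\begin{definition}
Let $\bR,\bS$ be maps on $X^3$ and $\bJ$ a map on $B\times X\times B\times X$. The \emph{3D reflection equation} for $(\bR,\bS,\bJ)$ is
\begin{equation}\label{re}
\bR_{489}\bJ_{3579}\bS_{269}\bR_{258}\bJ_{1678}\bJ_{1234}\bS_{654}
=\bR_{654}\bJ_{1234}\bJ_{1678}\bS_{258}\bR_{269}\bJ_{3579}\bS_{489}.
\end{equation}
\end{definition}

This includes the following three forms from the literature.
\begin{itemize}
\item If $\bS=\overline{\bR}$, then \eqref{re} is equivalent to
\[
\bS_{984}\bR_{654}\bJ_{1234}\bJ_{1678}\bS_{258}\bR_{269}\bJ_{3579}
=\bJ_{3579}\bS_{269}\bR_{258}\bJ_{1678}\bJ_{1234}\bS_{654}\bR_{984}.
\]
This is the constant version of the equation of \cite[Section 3, Scenario 1]{IK97}. The spaces $1,\dots,6$ there are our $2,6,5,9,8,4$, and $\tilde z,\tilde y,\tilde x$ are our $1,3,7$.
\item If $\bS=\bR$, interchanging the labels $4$ and $6$ gives the form used in \cite{Kun22a}. It agrees with that of \cite{IK25} after relabelling and reversing all index strings.
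\item If $\bS=\bR$ is symmetric, then $\bR_{654}=\bR_{456}$ and \eqref{re} is the equation of \cite{Yon21}.
\end{itemize}

\subsection{Procedure for boundarization and main theorem}\label{s:main}

\begin{definition}
An involution $\iota$ of the set $X$ is a \emph{mirror} of $(\bR,\bS)$ if
\begin{equation}\label{mirror}
\bS=\iota_1\iota_2\iota_3\,\bR\,\iota_1\iota_2\iota_3 .
\end{equation}
We write $X^\iota$ for its fixed set, and put
\[
\phi(x_1,x_2,x_3,x_4)=(x_1,x_2,\iota x_2,x_3,x_4,\iota x_4)\qquad(x_1,x_3\in X^\iota,\ x_2,x_4\in X).
\]
The image of this injection is denoted by $Y\subset X^6$.
\end{definition}

\begin{proposition}\label{auto}
Suppose that $\bR,\bS$ satisfy \eqref{mix} and have a mirror $\iota$. Then $\bT(Y)\subset Y$. In particular, every solution to \eqref{yte} is boundarizable in the sense of \cite{Yon21}.
\end{proposition}

\begin{proof}
The set $Y$ is the fixed set of the involution $\sigma=\iota_1\cdots\iota_6P_{23}P_{56}$. Conjugation by $\sigma$ interchanges $\bR$ with $\bS$, the index $2$ with $3$, and the index $5$ with $6$. It therefore carries the left side of \eqref{mix} to the right side. Thus $\bT$ commutes with $\sigma$ and preserves its fixed set. The last assertion is the case $\bS=\bR$, $\iota=\id$.
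\end{proof}

\begin{definition}
The \emph{boundarization} of $(\bR,\bS,\iota)$ is the map
\[
\bJ=\bJ^0\iota_2\iota_4,\qquad \bJ^0=\phi^{-1}\bT\phi,
\]
on $X^\iota\times X\times X^\iota\times X$.
\end{definition}

For $\iota=\id$ this is Yoneyama's boundarization. If $\bR$ is bijective, then so is $\bJ$, because $\bT^{-1}$ also commutes with $\sigma$.

The next lemma generalizes the identity on $X^{15}$ in \cite{Yon21}. The fifteen spaces are labelled $1,\dots,9$ and $2',4',5',6',8',9'$.

\begin{lemma}\label{key}
For any tetrahedron pair $(\bR,\bS)$,
\begin{equation}\label{fifteen}
\begin{split}
&(\bR_{489}\bS_{4'8'9'})\,\bT_{355'799'}\,(\bS_{269'}\bR_{2'6'9})(\bR_{25'8}\bS_{2'58'})\\
&\hspace{8em}\times\bT_{166'788'}\,\bT_{122'344'}\,(\bR_{654}\bS_{6'5'4'})\\
&=(\bR_{654}\bS_{6'5'4'})\,\bT_{122'344'}\,\bT_{166'788'}\\
&\hspace{8em}\times(\bR_{25'8}\bS_{2'58'})(\bS_{269'}\bR_{2'6'9})\,\bT_{355'799'}\,(\bR_{489}\bS_{4'8'9'}).
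\end{split}
\end{equation}
\end{lemma}

\begin{proof}
This follows from twelve applications of \eqref{te} and \eqref{mix}, which are listed in Appendix \ref{app}.
\end{proof}

\begin{theorem}\label{main}
Let $(\bR,\bS)$ be a tetrahedron pair with a mirror $\iota$, and let $\bJ$ be its boundarization. Then $(\bR,\bS,\bJ)$ satisfies the 3D reflection equation \eqref{re} with $B=X^\iota$.
\end{theorem}

\begin{proof}
Let $Z\subset X^{15}$ consist of the points with $x_1,x_3,x_7\in X^\iota$ and $x_{j'}=\iota x_j$ for $j=2,4,5,6,8,9$. We use $x_1,\dots,x_9$ as coordinates on $Z$.

By Proposition \ref{auto}, the three composites in \eqref{fifteen} preserve $Z$. They act on it as $\bJ^0_{3579}$, $\bJ^0_{1678}$ and $\bJ^0_{1234}$.

Each bracket in \eqref{fifteen} consists of an $\bR$ and an $\bS$ acting on disjoint triples. On $Z$, the input of $\bS$ is obtained from the input of $\bR$ by applying $\iota$. By \eqref{mirror} the same holds for the outputs, so the bracket preserves $Z$. Reading off the unprimed coordinates, we find that the four brackets act as $\bR_{489}$, $\iota_9\bS_{269}\iota_9$, $\iota_5\bR_{258}\iota_5$ and $\bR_{654}$. The restriction of \eqref{fifteen} to $Z$ is therefore
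\begin{equation}\label{pre}
\begin{split}
&\bR_{489}\bJ^0_{3579}(\iota_9\bS_{269}\iota_9)(\iota_5\bR_{258}\iota_5)\bJ^0_{1678}\bJ^0_{1234}\bR_{654}\\
&\qquad=\bR_{654}\bJ^0_{1234}\bJ^0_{1678}(\iota_5\bR_{258}\iota_5)(\iota_9\bS_{269}\iota_9)\bJ^0_{3579}\bR_{489}.
\end{split}
\end{equation}

Multiply both sides on the right by $I=\iota_2\iota_4\iota_5\iota_6\iota_8\iota_9$ and move the $\iota$'s to the left. On the left side we use, in turn,
\begin{gather*}
\bR_{654}I=I\bS_{654},\qquad \bJ^0_{1678}\bJ^0_{1234}I=\iota_5\iota_9\bJ_{1678}\bJ_{1234},\\
(\iota_9\bS_{269}\iota_9)(\iota_5\bR_{258}\iota_5)\iota_5\iota_9=\iota_5\iota_9\bS_{269}\bR_{258},\qquad
\bJ^0_{3579}\iota_5\iota_9=\bJ_{3579}.
\end{gather*}
The result is the left side of \eqref{re}.

For the right side, put $I'=\iota_2\iota_4\iota_6\iota_8$. By \eqref{mirror},
\[
\iota_9\bS_{269}\iota_9=I'\bR_{269}I',\qquad \iota_5\bR_{258}\iota_5=I'\bS_{258}I'.
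\]
We also have
\[
\bR_{489}I=I\bS_{489},\qquad \bJ^0_{3579}I=I'\bJ_{3579},\qquad \bJ^0_{1234}\bJ^0_{1678}I'=\bJ_{1234}\bJ_{1678}.
\]
Together these give the right side of \eqref{re}.
\end{proof}

\begin{corollary}\label{cor}
\textup{(a)} Let $\bR:X^3\to X^3$ be any map satisfying \eqref{te} and \eqref{yte}. Then its boundarization $\bJ:X^4\to X^4$ is defined, and $(\bR,\bR,\bJ)$ satisfies \eqref{re}.

\textup{(b)} Let $\bR$ be an invertible tetrahedron map, and let $\iota$ be a mirror of $(\bR,\overline{\bR})$. Then $(\bR,\overline{\bR},\bJ)$ satisfies \eqref{re}. In particular this holds, with $\iota=\id$, for every unitary tetrahedron map.
\end{corollary}

\begin{proof}
For (a), take $\bS=\bR$ and $\iota=\id$ in Theorem \ref{main}. For (b), combine the theorem with Lemma \ref{inv}.
\end{proof}

An involutive symmetric solution to \eqref{yte} satisfies \eqref{te} by Lemma \ref{inv}. Hence the main theorem of \cite{Yon21} is a special case of both (a) and (b).

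\subsection{Boundarization without mirror}\label{s:double}
Any pair acquires a mirror after doubling. No subset has to be chosen in this case, so the construction also works for linear operators.

Put $\widehat X=X\times X$, and denote the two components of its $j$-th copy by $j$ and $j'$. Define
\begin{equation}\label{hat}
\widehat\bR_{123}=\bR_{123}\bS_{1'2'3'},\qquad
\widehat\bS_{123}=\bS_{123}\bR_{1'2'3'},\qquad
\widehat\bJ_{1234}=\bT_{122'344'}P_{22'}P_{44'}.
\end{equation}
The first two act on $\widehat X^3$ and form a tetrahedron pair. The third acts on $X\times\widehat X\times X\times\widehat X$.

\begin{theorem}\label{double}
For every tetrahedron pair on a set or a vector space $X$, the triple $(\widehat\bR,\widehat\bS,\widehat\bJ)$ satisfies \eqref{re} with $B=X$.

In particular, let $\bR$ be any invertible solution to \eqref{te}, and take $\bS=\overline{\bR}$. Then $\widehat\bS=\widehat\bR_{321}^{-1}$, and $\widehat\bR$ together with
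\[
\widehat\bJ_{1234}=\bR_{234}\bR_{12'4}\bR_{4'21}^{-1}\bR_{4'32'}^{-1}P_{22'}P_{44'}
\]
solves the Isaev--Kulish equation.
\end{theorem}

\begin{proof}
Let $\iota$ be the flip of $\widehat X$, so that $\iota_j=P_{jj'}$. Then \eqref{mirror} holds for $\widehat\bR$ and $\widehat\bS$. The four brackets in \eqref{fifteen} are exactly $\widehat\bR_{489}$, $\iota_9\widehat\bS_{269}\iota_9$, $\iota_5\widehat\bR_{258}\iota_5$ and $\widehat\bR_{654}$. Thus \eqref{fifteen} is \eqref{pre} for the doubled pair, with $\bJ^0_{1234}=\bT_{122'344'}$. The passage from \eqref{pre} to \eqref{re} used only \eqref{mirror} and $\iota^2=\id$, so it applies unchanged. The second assertion follows from Lemma \ref{inv}.
\end{proof}

\subsection{Other foldings}\label{s:fold}
Theorem \ref{main} corresponds to folding $A_5$ onto $B_3$. For unitary $\bR$, further foldings are available.

Let $W$ be a finite Coxeter group. A reduced word $r_1\cdots r_N$ of its longest element orders the reflections as $t_k=r_1\cdots r_k\cdots r_1$ $(1\le k\le N)$. A braid move $sts\cdots\to tst\cdots$ of length $m=m_{st}$ reverses $m$ consecutive entries of this order.

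Attach a space to each reflection, using the same space for conjugate reflections. For each ordered pair of generators $s\neq t$, let $\Phi^{st}$ be a map on $m_{st}$ spaces, with $\Phi^{st}=\id$ if $m_{st}=2$. The above move acts by $\Phi^{st}$ on the spaces of the reversed entries, listed in their order before the move.

\begin{definition}
The maps $\Phi^{st}$ \emph{solve the $W$-equation} if their product along a sequence of braid moves depends only on the first and last words.
\end{definition}

This forces $\Phi^{ts}=(\Phi^{st}_{m\cdots21})^{-1}$. The $F_4$ equation \cite{KO12} and the $H_3$ equation \cite{Kun22b} each compare two particular sequences of moves.

So does \eqref{re} with $\bS=\bR$. Take $W=B_3$ with $m_{ts_1}=4$ and $m_{s_1s_2}=3$, and put $\Phi^{ts_1}=\bJ$ and $\Phi^{s_1s_2}=\Phi^{s_2s_1}=\bR$. The two sides of \eqref{re} then start from the word $ts_1ts_2s_1s_2ts_1s_2$, whose reflections are labelled $1,2,3,6,5,4,7,8,9$.

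The following lemma is a form of Tits' theorem \cite{Tit81}; see also \cite{GGM15}. We recall the argument.

\begin{lemma}\label{tits}
Let $\bR$ be a unitary tetrahedron map and let $W$ be simply laced. Put $\Phi^{st}=\bR$ whenever $m_{st}=3$. Then the product along a sequence of braid moves between reduced words of any $w\in W$ depends only on the endpoints.
\end{lemma}

\begin{proof}
By unitarity, opposite moves give inverse maps. We use induction on the length of $w$. Let $C_s$ be the set of reduced words of $w$ that begin with $s$. Any two of them are joined by moves not involving the first letter. By induction, the product along such moves depends only on the endpoints.

Every other move rewrites a prefix $sts\cdots$ as $tst\cdots$ and commutes with the moves in the remaining suffix. Hence all moves from $C_s$ to $C_t$ agree up to moves inside $C_s$ and $C_t$. Such a move exists whenever $C_s$ and $C_t$ are nonempty. So it suffices to check the cycles $C_r\to C_s\to C_t\to C_r$.

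In this situation $w$ has a reduced word beginning with the longest element of $\langle r,s,t\rangle$, and the cycle can be realized inside that prefix. We are reduced to the longest element in rank three. Up to commutations, it has one reduced word in type $A_1^3$ and two in type $A_1\times A_2$, so there is nothing to check. In type $A_3$ there are eight, forming an octagon. The two halves of the octagon starting from $121321$ are the two sides of \eqref{te}.
\end{proof}

For unitary $\bR$, define $\widehat\bR$ and $\widehat\bJ$ by \eqref{hat} with $\bS=\bR$. Define a map on $\widehat X^5$ by
\begin{equation}\label{H}
\bH=\bR_{23'4}\bR_{1'2'4}\bR_{24'5'}\bR_{1'35'}\bR_{1'25}\bR_{34'5}\bR_{2'3'5}\bR_{145'}\bR_{13'4'}\bR_{12'3}.
\end{equation}

\begin{theorem}\label{fold}
Let $\bR$ be a unitary solution to \eqref{te} on a set or a vector space $X$.
\begin{enumerate}
\item The triple $(\bR,\bR,\widehat\bJ_{4321}^{-1})$ satisfies \eqref{re} with $B=\widehat X$. The maps $\bR$, $\widehat\bR$ and $\widehat\bJ$ solve the $F_4$-equation.
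\item If $X$ is a set and $\bJ$ is the boundarization of $\bR$, then $(\bR,\bR,\bJ_{4321}^{-1})$ satisfies \eqref{re} with $B=X$. The maps $\bR$ and $\bJ$ solve the $F_4$-equation with all spaces equal to $X$.
\item The maps $\widehat\bR$ and $\bH$ solve the $H_3$-equation with all spaces equal to $\widehat X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace each generator of $W'$ by a string of commuting generators of $W$ as follows, with the nodes of $W$ numbered as in \cite{Bou68}.
\[
\begin{array}{c|c|l|c}
W'&W&\text{strings}&h\\ \hline
B_3&D_4&t\mapsto(1,3),\ s_1\mapsto(2),\ s_2\mapsto(4)&6\\
F_4&E_6&s_1\mapsto(1,6),\ s_2\mapsto(3,5),\ s_3\mapsto(4),\ s_4\mapsto(2)&12\\
H_3&D_6&s_1\mapsto(1,6),\ s_2\mapsto(2,4),\ s_3\mapsto(5,3)&10
\end{array}
\]
Here $h$ is the common Coxeter number of $W'$ and $W$. A generator receives the space $X$ or $\widehat X$ according to the length of its string.

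A bipartite Coxeter element $c$ of $W'$ unfolds to one of $W$. In each group, $c^{h/2}$ is a reduced word of the longest element \cite[Ch.~V, \S6, Ex.~2]{Bou68}. The two sides of a braid relation of $W'$ unfold to two reduced words of the longest element of a parabolic subgroup, of type $A_1^k$, $A_2$, $A_2^2$, $A_3$ or $A_4$. Consequently every reduced word of the longest element of $W'$ unfolds to one for $W$, and every braid move unfolds to a sequence of braid moves.

Now list the spaces in the order of the current word. A move then acts on adjacent factors, by $\Phi^{st}$ followed by the reversal of those factors. This does not affect path independence, since the total permutation depends only on the endpoints. Define $\Phi^{st}$ for $W'$ by requiring that a move act in the same way as its unfolding. By Lemma \ref{tits} this is well defined and solves the $W'$-equation. It remains to identify $\Phi^{st}$.

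For $m_{st}=2$ it is the identity. For $m_{st}=3$ it is $\bR$ or $\widehat\bR$, because the $k$-th entries of the two strings are adjacent nodes.

For $m_{st}=4$, let $s$ have the shorter string. In type $A_3$ the unfolded move is $213213\to132132$. It reverses all six reflections and is realized by $\bR_{245}\bR_{135}\bR_{126}\bR_{346}=\bT$. Reversing four blocks instead of six letters contributes $P_{23}P_{56}$, which commutes with $\bT$. Hence $\Phi^{st}=\widehat\bJ$ and $\Phi^{ts}=\widehat\bJ^{-1}_{4321}$. This proves (1).

If $X$ is a set, then $\widehat\bR$ and $\widehat\bJ^{\pm1}$ preserve the diagonal $X\subset\widehat X$ in every doubled space. They restrict to $\bR$ and $\bJ^{\pm1}$, which proves (2).

For $m_{st}=5$, the unfolded move in type $A_4$ is
\[
(13)(42)(13)(42)(13)\to(42)(13)(42)(13)(42).
\]
The reflections of the first word are the transpositions
\[
12,34\mid35,14\mid24,15\mid13,25\mid45,23,
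\]
and they carry the spaces $1,1'\mid\cdots\mid5,5'$. The second word has the same five blocks in the opposite order, each with its internal order unchanged. With commutations in between, one passes from the first word to the second by reversing the triples of transpositions supported on
\[
124,\ 125,\ 123,\ 145,\ 245,\ 345,\ 234,\ 235,\ 134,\ 135,
\]
in this order. The resulting product is \eqref{H}, which proves (3).
\end{proof}

\begin{remark}
Part (2) applies to the electrical map and the two-component map treated in \cite{Yon21}. Parts (1) and (3) apply to the Kapranov--Voevodsky operator, which is involutive and symmetric \cite{KO12}. The reflection operator in (1) is closely related to the dressing of a trivial solution described at the end of \cite{IK97}. Identifying it with the tetrahedral composite is what allows the restriction in (2).
\end{remark}

\section{Examples}\label{s:ex}

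\subsection{Non-involutive and non-invertible maps}\label{s:lin}
Let $X$ be a field, let $\beta+\gamma=1$, and put
\[
\bR(x,y,z)=(x,\ \beta y+\gamma(x+z),\ z).
\]
Linear solutions of this kind are studied in \cite{Hie97}. Both sides of \eqref{te} fix $x_1,x_3,x_6$ and send $(x_2,x_4,x_5)$ to
\[
\bigl(\beta x_2+\gamma(x_1+x_3),\ \ \beta^2x_4+\beta\gamma(x_2+x_5)+\gamma(x_1+x_6)+\gamma^2x_3,\ \ \beta x_5+\gamma(x_3+x_6)\bigr).
\]
Both sides of \eqref{yte} fix $x_1,x_5,x_6$ and send $(x_2,x_3,x_4)$ to
\[
\bigl(\beta x_2+\gamma(x_1+x_6),\ \ \beta x_3+\gamma(x_1+x_5),\ \ \beta^2x_4+\beta\gamma(x_2+x_3)+\gamma(x_5+x_6)+\gamma^2x_1\bigr).
\]
By Corollary \ref{cor}(a),
\[
\bJ(x_1,x_2,x_3,x_4)=\bigl(x_1,\ \beta x_2+\gamma(x_1+x_4),\ \beta^2x_3+2\beta\gamma x_2+2\gamma x_4+\gamma^2x_1,\ x_4\bigr)
\]
is a 3D reflection map. The map $\bR$ is involutive only for $\beta=\pm1$, and it is not invertible for $\beta=0$.

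Next, let $\tr$ be a binary operation on a set $X$, and put $\bR(x,y,z)=(x,x\tr y,z)$. Then \eqref{te} and \eqref{yte} are, respectively, the self-distributive and medial laws
\[
a\tr(b\tr c)=(a\tr b)\tr(a\tr c),\qquad (a\tr b)\tr(c\tr d)=(a\tr c)\tr(b\tr d).
\]
Every operation obeying both, such as that of a medial quandle, gives the 3D reflection map
\begin{equation}\label{quandle}
\bJ(x_1,x_2,x_3,x_4)=\bigl(x_1,\ x_1\tr x_2,\ (x_1\tr x_2)\tr(x_2\tr x_3),\ x_4\bigr).
\end{equation}
Here $\bR$ is symmetric only if $x\tr y$ does not depend on $x$.

\subsection{Matrix transition map}
Let $X$ be the space of complex $n\times n$ matrices, and take all variables generic. Put
\[
\bR(x,y,z)=\bigl((x+z)^{-1}xy,\ x+z,\ (x+z)^{-1}zy\bigr).
\]
For noncommutative tetrahedron maps of this kind, see \cite{KR22}.

Let $u_i(x)$ be the unipotent $4\times4$ block matrix whose only nonzero off-diagonal block is $x$, in position $(i,i+1)$. Then $(x',y',z')=\bR(x,y,z)$ is characterized by
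\[
u_i(x)u_{i+1}(y)u_i(z)=u_{i+1}(z')u_i(y')u_{i+1}(x').
\]
Both sides of \eqref{te} rewrite $u_1(x_1)u_2(x_2)u_1(x_3)u_3(x_4)u_2(x_5)u_1(x_6)$ in the form
\[
u_3(y_6)u_2(y_5)u_1(y_4)u_3(y_3)u_2(y_2)u_3(y_1).
\]
The blocks $(1,2)$, $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$, $(3,4)$ of this product determine $y_4$, $y_2$, $y_1$, $y_5$, $y_3$, $y_6$ in turn. So $\bR$ is a tetrahedron map.

One finds
\[
\overline{\bR}(x,y,z)=\bigl(yx(x+z)^{-1},\ x+z,\ yz(x+z)^{-1}\bigr).
\]
Thus $\bR$ is neither involutive nor unitary for $n\ge2$, but transposition $\iota x=x^{\top}$ is a mirror of $(\bR,\overline{\bR})$.

For symmetric matrices $x_1,x_3$, the boundarization $(y_1,\dots,y_4)=\bJ(x_1,\dots,x_4)$ satisfies
\begin{multline*}
u_2(x_1)u_1(x_2^\top)u_3(x_2)u_2(x_3)u_1(x_4^\top)u_3(x_4)\\
=u_1(y_4^\top)u_3(y_4)u_2(y_3)u_1(y_2^\top)u_3(y_2)u_2(y_1).
\end{multline*}
Comparing the blocks $(2,3)$, $(3,4)$, $(2,4)$ and $(1,4)$ gives
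\begin{gather*}
\bJ(x_1,x_2,x_3,x_4)=\bigl(x_1+x_3-z_2z_1^{-1}z_2^\top,\ \ (z_2^\top)^{-1}z_1,\ \ z_2z_1^{-1}z_2^\top,\ \ (z_2^\top)^{-1}x_4^\top x_3x_2\bigr),\\
z_1=(x_2+x_4)^\top x_1(x_2+x_4)+x_4^\top x_3x_4,\qquad z_2=x_1(x_2+x_4)+x_3x_4 .
\end{gather*}

\begin{proposition}
The triple $(\bR,\overline{\bR},\bJ)$ satisfies \eqref{re} as an identity of rational maps.
\end{proposition}

\begin{proof}
The maps $\bR^{\pm1}$ are regular at triples of positive scalar matrices, and they preserve the set of such triples. Hence every composite in the proof of Theorem \ref{main} is defined on a dense open subset of the affine space $Z$. The proof of Corollary \ref{cor}(b) applies on that subset.
\end{proof}

For $n=1$, $\bJ$ is the transition map of type $B_2$ considered in \cite{KO12,Yon21}.

\subsection{Counterexamples}

\begin{proposition}
\begin{enumerate}
\item There is an invertible symmetric solution to \eqref{yte} whose boundarization violates \eqref{re}. So \eqref{te} cannot be dropped from Corollary \ref{cor}\textup{(a)}.
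\item There is an invertible solution to \eqref{te} for which the left side of \eqref{yte} preserves $Y$, but the restriction violates \eqref{re}. So \eqref{yte} cannot be weakened to boundarizability.
\item There is an involutive solution to \eqref{te} and \eqref{yte} whose boundarization violates \eqref{re} once $\bR_{654}$ is replaced by $\bR_{456}$, as in \cite{Yon21}. So the index order in \eqref{re} matters for non-symmetric maps.
\item There is an invertible tetrahedron map for which the composite of $(\bR,\overline{\bR})$ does not preserve $Y$ for any involution $\iota$ with a fixed point. So the mirror cannot be dropped from Corollary \ref{cor}\textup{(b)}.
\end{enumerate}
In \textup{(1)--(3)}, $\bS=\bR$ and $\iota=\id$.
\end{proposition}

\begin{proof}
(1) Let $X=\mathbb{Q}^2$, $a=\left(\begin{smallmatrix}2&0\\0&1/2\end{smallmatrix}\right)$ and $u=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $au=2u$, $ua=\frac12u$ and $u^2=0$. The map
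\[
\bR(x,y,z)=(ax+uz,\ a^{-1}y,\ ux+az)
\]
is invertible and symmetric. The left side of \eqref{yte} sends $(x_1,\dots,x_6)$ to
\begin{multline*}
\bigl(a^2x_1+u(x_5+x_6),\ \ x_2+\tfrac12ux_5,\ \ x_3+\tfrac12ux_6,\\
a^{-2}x_4,\ \ a^2x_5+u(x_1+2x_2),\ \ a^2x_6+u(x_1+2x_3)\bigr).
\end{multline*}
This map commutes with $P_{23}P_{56}$, which is equivalent to \eqref{yte}. Its restriction to $Y$ is
\[
\bJ(x_1,x_2,x_3,x_4)=\bigl(a^2x_1+2ux_4,\ x_2+\tfrac12ux_4,\ a^{-2}x_3,\ a^2x_4+u(x_1+2x_2)\bigr).
\]
Apply \eqref{re} to the point with $x_6=v$ and all other components zero. The fourth output is $8uv$ on the left and $2uv$ on the right. These differ for $v=(0,1)^\top$.

(2) Let $X$ be the symmetric group on three letters, and take $x\tr y=xyx^{-1}$ in Section \ref{s:lin}. This operation is self-distributive. The left side of \eqref{yte} preserves $Y$ and restricts to \eqref{quandle}. Apply \eqref{re} to a point with $x_1=x_2=1$. The fifth output is $(x_3x_6)\tr x_5$ on the left and $(x_6x_3)\tr x_5$ on the right. These differ for suitable $x_3,x_5,x_6$, since the group is nonabelian with trivial center.

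(3) Let $|X|\ge2$ and $\bR=P_{12}$. Both \eqref{te} and \eqref{yte} hold, and $\bJ=P_{13}$. With $\bR_{456}$ in place of $\bR_{654}$, the eighth output is $x_5$ on the left and $x_4$ on the right.

(4) For the same map we have $\overline{\bR}=P_{23}$, and $\bT(x_1,\dots,x_6)=(x_3,x_6,x_1,x_4,x_5,x_2)$. If $\bT$ preserved $Y$, we would have $x_1=\iota x_6$ for all $x_1\in X^\iota$ and all $x_6\in X$. This is impossible when $X^\iota\ne\emptyset$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{key}}\label{app}

Put
\begin{align*}
a&=\bR_{489},& b&=\bR_{2'6'9},& c&=\bR_{25'8},& d&=\bR_{654},& e&=\bR_{579},\\
f&=\bR_{35'9},& g&=\bR_{678},& h&=\bR_{16'8},& k&=\bR_{234},& l&=\bR_{12'4}.
\end{align*}
A prime on a letter replaces $\bR$ by $\bS$ and interchanges $j$ with $j'$ for $j=2,4,5,6,8,9$:
\begin{align*}
a'&=\bS_{4'8'9'},& b'&=\bS_{269'},& c'&=\bS_{2'58'},& d'&=\bS_{6'5'4'},& e'&=\bS_{5'79'},\\
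f'&=\bS_{359'},& g'&=\bS_{6'78'},& h'&=\bS_{168'},& k'&=\bS_{2'34'},& l'&=\bS_{124'}.
\end{align*}
By \eqref{mix},
\[
\bT_{355'799'}=e'f'fe,\qquad \bT_{166'788'}=g'h'hg,\qquad \bT_{122'344'}=kll'k'.
\]

Each word in the following table equals its own reversal. This is \eqref{te} for $\bR$, or \eqref{mix}, on the six spaces listed.
\[
\begin{array}{c|c|c@{\qquad\quad}c|c|c}
afck&\eqref{te}&(2,3,4,5',8,9)& ebc'g'&\eqref{mix}&(2',5,6',7,9,8')\\
abhl&\eqref{te}&(1,2',4,6',8,9)& fbk'd'&\eqref{mix}&(2',3,6',5',9,4')\\
aegd&\eqref{te}&(6,5,4,7,8,9)& chl'd'&\eqref{mix}&(1,2,6',5',8,4')
\end{array}
\]
Since $(\bS,\bR)$ is also a tetrahedron pair, the same holds for the six words obtained by interchanging primed and unprimed letters.

We start from the left side of \eqref{fifteen}. Each line below follows from the previous one by reversing the word in square brackets, if there is one, and then commuting letters that have no index in common.
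\begin{align*}
&aa'\,(e'f'fe)\,b'b\,cc'\,(g'h'hg)\,(kll'k')\,d'd\\
&=aa'e'f'fb'c\,[ebc'g']\,h'hgkll'k'd'd\\
&=a'e'f'b'g'c'\,[afck]\,beh'hgll'k'd'd\\
&=a'e'f'b'g'c'kcfh'\,[abhl]\,egl'k'd'd\\
&=a'e'f'b'g'c'kcfh'lhbl'k'd'\,[aegd]\\
&=a'e'f'b'g'c'kch'lhl'\,[fbk'd']\,dgea\\
&=a'e'f'b'g'c'kh'l\,[chl'd']\,k'bfdgea\\
&=[a'e'g'd']\,f'b'c'kh'll'hck'bfdgea\\
&=d'g'e'a'f'b'k\,[c'h'ld]\,l'hck'bfgea\\
&=d'g'e'a'\,[f'b'kd]\,lh'c'l'hck'bfgea\\
&=d'g'e'dkl\,[a'b'h'l']\,f'c'hck'bfgea\\
&=d'g'e'dkll'h'b'\,[a'f'c'k']\,hcbfgea\\
&=d'g'dkll'h'k'c'h\,[e'b'cg]\,f'a'bfea\\
&=d'd\,(kll'k')\,(g'h'hg)\,c'c\,b'b\,(e'f'fe)\,a'a .
\end{align*}
The last line is the right side of \eqref{fifteen}.\qed

\end{document}
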